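# The singular Weyl function of a radial Dirac operator: a short proof with one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beigl, Eckhardt, Kostenko and Teschl proved that a perturbed radial Dirac operator with angular momentum $\kappa$ has a singular Weyl function in the generalized Nevanlinna class $N_k^\infty$, where $k=\lfloor|\kappa|+\frac12\rfloor$. They also gave a representation formula for it. Their proof lowers $\kappa$ step by step by double commutation. We prove both statements directly, by applying Parseval's identity and Chebyshev's inequality to a rescaled cut-off of the zero-energy solution. The proof needs no Bessel functions, no high-energy asymptotics and no estimate of the singular solution. It treats all $\kappa$, including half-integers, and all right endpoints at once.

## 1. Setting and result

Let $0<b\le\infty$. Let $Q$ be a real symmetric $2\times2$ matrix function that is integrable on $(0,c)$ for every $c<b$. Consider

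$$
\tau=J\frac{d}{dx}+\frac{\kappa}{x}\sigma_1+Q(x),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

Write $W(u,v)=u_1v_2-u_2v_1$, and $W_x$ for its value at $x$. Conjugation by $J$ preserves $W$ and replaces $(\kappa,Q)$ by $(-\kappa,J^{-1}QJ)$. We may therefore assume $\kappa\ge0$, and we put

$$k=\lfloor\kappa+\tfrac12\rfloor .$$

A *real entire solution* is a solution $u(z,x)$ of $\tau u=zu$ that is entire in $z$ and real for real $z$. By Lemma 2 below, there is exactly one such solution with

$$
\Phi(z,x)=C_\kappa x^\kappa(\mathbf e+o(1))\quad(x\to0),\qquad
\mathbf e=\begin{pmatrix}0\\1\end{pmatrix},\quad
C_\kappa=\frac{\sqrt\pi}{2^\kappa\Gamma(\kappa+\frac12)}. \tag{1}
$$

Let $H$ be a self-adjoint realization of $\tau$ in $L^2((0,b),\mathbb C^2)$ with separated boundary conditions. If $0$ is in the limit circle case, the condition there is $\lim_{x\to0}W_x(\Phi(0),f)=0$. This case requires $\kappa<\frac12$, since $W(u,\Phi)=1$ implies $|u|\ge1/|\Phi|$. By (1), each $\Phi(z)$ lies in the domain of $H$ near $0$.

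Let $\Theta$ be a real entire solution with $W(\Theta,\Phi)=1$. The associated *singular Weyl function* $M$ is defined on $\mathbb C\setminus\mathbb R$ by requiring that

$$\Psi=\Theta+M\Phi$$

lie in the domain of $H$ near $b$. Stieltjes inversion of $M$ gives the *spectral measure* $\rho$, which does not depend on $\Theta$ (Lemma 3). The normalization (1) is fixed throughout.

Write $F^\#(z)=\overline{F(\bar z)}$. A function $F=F^\#$, holomorphic on $\mathbb C\setminus\mathbb R$, belongs to $N_k^\infty$ if the kernel

$$N_F(z,w)=\frac{F(z)-F(\bar w)}{z-\bar w}$$

has exactly $k$ negative squares and no real point is a generalized pole of nonpositive type. A point $\lambda\in\mathbb R$ is such a pole if, as $\varepsilon\downarrow0$, the quantity $-i\varepsilon F(\lambda+i\varepsilon)$ is unbounded or has a negative limit [9, Appendix B].

**Theorem 1.**

**(a)** *There is a constant $C$, depending only on $\kappa$, with the following property. If $0<r_0<b$ and $\int_0^{r_0}\|Q\|\le\frac1{10}$, then*

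$$C^{-1}R^{2\kappa+1}\le\rho([-R,R])\le CR^{2\kappa+1}\qquad\text{for }R\ge C/r_0 .$$

**(b)** *Let $P$ be a complex polynomial of degree $k$ with no zeros in $\operatorname{supp}\rho$. Let $\rho_0$ be $|P|^{-2}\rho$ plus any finite nonnegative masses at the real zeros of $P$. Then*

$$
d\rho=|P|^2d\rho_0,\qquad \int d\rho_0=\infty,\qquad \int\frac{d\rho_0(t)}{1+t^2}<\infty. \tag{2}
$$

*If $M_0$ is a Herglotz function with measure $\rho_0$ and $q$ is a real polynomial, then $PP^\#M_0+q$ is a singular Weyl function of $H$.*

**(c)** *$H$ has a singular Weyl function in $N_k^\infty$, and none in $N_j^\infty$ with $j<k$.*

**(d)** *Suppose that $b$ is regular. Then $\operatorname{supp}\rho$ is discrete. For $0\le n<k$, choose distinct $\lambda_n\in\mathbb R\setminus\operatorname{supp}\rho$, any $\gamma_n\in(0,\infty)$ and any $c_n\in\mathbb R$. Put $P_n(z)=\prod_{j<n}(z-\lambda_j)$. Then $\Theta$ can be chosen so that*

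$$
M(z)=P_k(z)^2M_0(z)-\sum_{n=0}^{k-1}c_nP_n(z)^2(\lambda_n-z), \tag{3}
$$

*where $M_0$ is a Herglotz function whose measure satisfies (2) with $P=P_k$, and*

$$
c_n=\gamma_n^{-1}-W_b\big(\Theta_n(\lambda_n),\dot\Theta_n(\lambda_n)\big). \tag{4}
$$

*Here the dot denotes $\partial_z$, and $\Theta_n$ are the commuted solutions of [2], defined by (10) below.*

## 2. Previous results and what is new

Brunnhuber, Eckhardt, Kostenko and Teschl [3, Theorem 8.4] obtained an index at most $\lceil\kappa\rceil$, using Bessel-function estimates for $\Phi$.

The exact index and formulas (2)–(4) are the main result of Beigl, Eckhardt, Kostenko and Teschl [2, Theorem 4.5 and Corollary 4.6]. They assume $\kappa>\frac12$, $\kappa+\frac12\notin\mathbb N$ and $b$ regular. For the index, a localization argument removes the last assumption [2, Remark 4.7]. Their proof uses:

- the double commutation method [13] and its effect on $M$;
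- the behavior of $\Theta$ at $0$, taken from [1], to identify each commuted potential;
- high-energy asymptotics of $\Phi$, to track the normalization;
- the existence of a zero of each intermediate Weyl function;
- a separate limit circle analysis at the last step;
- the criterion [8, Theorem 4.3] for membership in $N_k^\infty$.

Eckhardt, Kostenko and Teschl [7] later obtained high-energy spectral asymptotics for radial Dirac operators. They use the continuity of de Branges' correspondence and a Tauberian theorem. Such asymptotics are finer than (a), and we do not claim the growth rate as new. Langer and Woracek [11] relate the growth of the spectral measure of a canonical system to a recursive condition on its Hamiltonian, by Pontryagin space methods. Related results are due to Kostenko and Teschl [9] for Bessel operators and to Kotani [10] for strings.

**What is new is the proof.** Its analytic content is one Picard iteration (Lemma 2) and one test function (Section 4). These replace the first five items above and the localization argument. What we need of the sixth item is proved directly. As by-products, half-integers need not be excluded, the logarithmic condition on $Q$ imposed in [2] at $\kappa=\frac12$ is unnecessary, and (b) holds for singular $b$. Section 6 only identifies the constants in (3) with those of [2] and is not needed for (a)–(c).

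Several ideas are borrowed. Bounding a spectral measure from above with a test function near the endpoint is a classical step in Levitan's and Levinson's proofs of the expansion theorem (see [4, Chapter 9]). Lower bounds from test functions with controlled Rayleigh quotient are familiar for heat kernels [5]. Lemma 3 is standard, and its proof follows [8, Sections 2–4]. The count of negative squares in Section 5 is a special case of the factorization theory in [6].

We use the following textbook facts without proof:

- the spectral theorem, the Herglotz representation and Stieltjes inversion;
- Weyl's alternative, and the formula for the kernel of $(H-z)^{-1}$, which is $\Psi(z,x)\Phi(z,y)^\top$ for $y<x$ and $\Phi(z,x)\Psi(z,y)^\top$ for $y>x$ [14];
- two entire functions without common zeros generate the unit ideal [12, Theorem 15.15].

Only the supplementary assertion "none with $j<k$" in (c) uses one more fact. This is the integral representation of $N_j^\infty$, stated in Section 5.

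## 3. Two preliminary lemmas

**Lemma 2.** *There is a unique real entire solution satisfying (1). It has the form $\Phi=C_\kappa x^\kappa v$, where*

$$
|v(z,x)-\mathbf e|\le\exp\omega(z,x)-1,\qquad \omega(z,x)=|z|x+\int_0^x\|Q\|. \tag{5}
$$

*Proof.* With $u=x^\kappa v$ and $h=(z-Q)v$, the equation $\tau u=zu$ reads $(x^{2\kappa}v_1)'=x^{2\kappa}h_2$, $v_2'=-h_1$. So it suffices to solve

$$
v(x)=\mathbf e+\int_0^xK(x,y)\,(z-Q(y))\,v(y)\,dy,\qquad
K(x,y)=\begin{pmatrix}0&(y/x)^{2\kappa}\\-1&0\end{pmatrix}.
$$

The $n$-th term of the Picard series is a real polynomial in $z$. Since $\|K\|\le1$, it is bounded by $\omega^n/n!$. Summing gives existence and (5).

The Wronskian of two solutions satisfying (1) is constant and $o(x^{2\kappa})$, hence zero. The solutions are thus proportional, and by (1) they are equal. ∎

Let $F=F^\#$, and let $\nu$ be a locally finite positive measure on an open set $U\subset\mathbb R$. We say that $F$ *has measure $\nu$* on $U$ if

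$$F(z)-\int_I\frac{d\nu(t)}{t-z}$$

continues holomorphically across every bounded open interval $I$ with $\bar I\subset U$. This is a local property, and for Herglotz functions it agrees with the usual notion. If $U$ is not mentioned, then $U=\mathbb R$. We need two rules.

**(U)** $F$ determines $\nu$, by Stieltjes inversion.

**(M)** If $g$ is holomorphic near $U$ and nonnegative on $U$, then $gF$ has measure $g\nu$. This holds because $(g(z)-g(t))/(t-z)$ is holomorphic in both variables.

A *test function* is a real $f\in L^2((0,b),\mathbb C^2)$ with compact support in $(0,b)$. Let $\mu_f$ be its spectral measure for $H$, and define the real entire function

$$\hat f(z)=\int_0^b f(x)^\top\Phi(z,x)\,dx .$$

**Lemma 3.** *Singular Weyl functions exist, and they all have the same measure $\rho$. Conversely, every $F=F^\#$ that is holomorphic on $\mathbb C\setminus\mathbb R$ and has measure $\rho$ is a singular Weyl function. For every test function $f$,*

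$$d\mu_f=\hat f^{\,2}\,d\rho. \tag{6}$$

*Proof.* Fix $c\in(0,b)$. The components of $\Phi(\cdot,c)$ have no common zero. Hence there is an entire vector function $\alpha$ with $W(\alpha(z),\Phi(z,c))=1$. The solution with initial value $\frac12(\alpha+\alpha^\#)$ at $c$ is an admissible $\Theta$.

Inserting $\Psi=\Theta+M\Phi$ into the resolvent kernel gives

$$
\int\frac{d\mu_f(t)}{t-z}=\hat f(z)^2M(z)+E_f(z). \tag{7}
$$

Here $E_f(z)=2\iint_{y<x}f(x)^\top\Theta(z,x)\,\Phi(z,y)^\top f(y)\,dy\,dx$ is real entire.

Given $z_0\in\mathbb C$, choose $f$ with $\hat f(z_0)\ne0$ and solve (7) for $M$ near $z_0$. For nonreal $z_0$, this shows that $M$ is holomorphic and $M=M^\#$. For real $z_0$, rule (M) shows that $M$ has measure $\hat f^{-2}\mu_f$ near $z_0$. By (U), these local measures fit together into one measure $\rho$. Applying (M) and (U) to (7) now gives (6) for every $f$.

The admissible second solutions are exactly $\Theta-E\Phi$ with $E$ real entire, and their Weyl functions are $M+E$. These are exactly the functions $F$ in the statement. ∎

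## 4. The test function: proof of (a)

Put $d=2\kappa+1$. Fix a nonzero $\eta\in C_c^\infty(0,1)$ with $\eta\ge0$. For $0<r\le r_0$, let

$$f(x)=r^{-d/2}\,\eta(x/r)\,\Phi(0,x).$$

Since $\tau\Phi(0)=0$, we have $f\in\operatorname{dom}H$ and $Hf=r^{-d/2-1}\eta'(x/r)J\Phi(0,x)$. The substitution $x=rs$ gives

$$
\begin{aligned}
\|f\|^2&=C_\kappa^2\int_0^1\eta(s)^2s^{2\kappa}|v(0,rs)|^2\,ds,\\
\|Hf\|^2&=C_\kappa^2\,r^{-2}\int_0^1\eta'(s)^2s^{2\kappa}|v(0,rs)|^2\,ds,\\
\hat f(t)&=C_\kappa^2\,r^{d/2}\int_0^1\eta(s)s^{2\kappa}\,v(0,rs)^\top v(t,rs)\,ds.
\end{aligned}
$$

Let $x\le r$ and $t\in\mathbb R$. By (5), $|v(t,x)|\le\exp(|t|r+\frac1{10})$. If $|t|\le1/(10r)$, then (5) also gives $|v(t,x)-\mathbf e|\le\exp(\frac15)-1<\frac14$, so that $v(0,x)^\top v(t,x)\ge\frac7{16}$.

By (6), $\|f\|^2=\int\hat f^{\,2}d\rho$ and $\|Hf\|^2=\int t^2\hat f^{\,2}d\rho$. Hence there is a constant $A$, depending only on $\kappa$ and the fixed $\eta$, such that

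$$
\begin{aligned}
&\text{(i)}&& A^{-1}\le\int\hat f^{\,2}d\rho\le A,\\
&\text{(ii)}&& \int t^2\hat f(t)^2d\rho(t)\le Ar^{-2},\\
&\text{(iii)}&& \hat f(t)^2\ge A^{-1}r^d\quad\text{for }|t|\le1/(10r),\\
&\text{(iv)}&& \hat f(t)^2\le Ar^d\exp(2|t|r)\quad\text{for all }t\in\mathbb R.
\end{aligned}
$$

*Upper bound.* Let $R=1/(10r)$. By (i) and (iii),

$$\rho([-R,R])\le A^2r^{-d}=A^2(10R)^d .$$

*Lower bound.* Let $R=2A/r$. By (ii) and Chebyshev's inequality, $\int_{|t|>R}\hat f^{\,2}d\rho\le1/(4A)$. By (i) and (iv),

$$
\frac3{4A}\le\int_{[-R,R]}\hat f^{\,2}d\rho\le A\exp(4A)\Big(\frac{2A}{R}\Big)^{d}\rho([-R,R]).
$$

Since $r\in(0,r_0]$ is arbitrary, (a) follows. ∎

## 5. Proof of (b) and (c)

**Proof of (b).** By (a), $\rho(\mathbb R)=\infty$. For $p>0$, Tonelli's theorem gives

$$\int\frac{d\rho(t)}{(1+|t|)^{p}}=p\int_0^\infty\frac{\rho([-R,R])}{(1+R)^{p+1}}\,dR .$$

By (a), this is finite exactly when $p>2\kappa+1$. Since $2k\le2\kappa+1<2k+2$, we obtain

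$$
\int\frac{d\rho(t)}{(1+t^2)^{k}}=\infty,\qquad\int\frac{d\rho(t)}{(1+t^2)^{k+1}}<\infty. \tag{8}
$$

On $\operatorname{supp}\rho$, the ratio $|P(t)|^2/(1+t^2)^k$ lies between two positive constants. This proves (2). By (M), the function $PP^\#M_0+q$ has measure $|P|^2\rho_0=\rho$. By Lemma 3, it is a singular Weyl function. ∎

**Proof of (c).** Apply (b) with $q=0$ and $P(z)=\prod_{j=1}^k(z-a_j)$, where the $a_j$ are distinct points of the upper half-plane $\mathbb C_+$. The function $M=PP^\#M_0$ has measure $\rho$, so

$$-i\varepsilon M(\lambda+i\varepsilon)\to\rho(\{\lambda\})\in[0,\infty)\qquad(\lambda\in\mathbb R).$$

Thus $M$ has no real generalized pole of nonpositive type.

*At most $k$ negative squares.* With $\zeta=\bar w$, we have the identity

$$
N_M(z,w)=P(z)N_{M_0}(z,w)\overline{P(w)}
+(PM_0)(z)\frac{P^\#(z)-P^\#(\zeta)}{z-\zeta}
+(P^\#M_0)(\zeta)\frac{P(z)-P(\zeta)}{z-\zeta}.
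$$

The first term is a positive semidefinite kernel. The two difference quotients are polynomials of degree less than $k$ in each variable. Hence $\sum_{i,j}\xi_i\bar\xi_jN_M(z_i,z_j)\ge0$ whenever $\sum_i\xi_iz_i^{\,l}=0$ for $0\le l<k$. These conditions define a subspace of codimension at most $k$.

*At least $k$ negative squares.* We may assume $k\ge1$. Choose distinct $w_1,\dots,w_k\in\mathbb C_+\setminus\{a_1,\dots,a_k\}$. Then $M(a_j)=0$. Also $M(w_i)\ne0$, because $\operatorname{Im}M_0>0$ on $\mathbb C_+$. The matrix of $N_M$ at these $2k$ points is

$$
\begin{pmatrix}0&B^*\\B&D\end{pmatrix},\qquad B_{ij}=\frac{M(w_i)}{w_i-\bar a_j},\quad D=D^* .
$$

By Cauchy's determinant formula, $B$ is invertible. So the block matrix stays invertible when $D$ is replaced by $sD$ with $0\le s\le1$, and its number of negative eigenvalues does not depend on $s$. At $s=0$ its eigenvalues are plus and minus the singular values of $B$, so this number is $k$. Therefore $M\in N_k^\infty$.

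*No smaller index.* We use the Krein–Langer representation, as stated in [9, Theorem B.1]. Every $F\in N_j^\infty$ is a real polynomial plus

$$(1+z^2)^l\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\frac{d\nu(t)}{(1+t^2)^l},$$

where $0\le l\le j$, $\nu\ge0$ and $\int(1+t^2)^{-l-1}d\nu<\infty$. If $F$ is a singular Weyl function, then $\nu=\rho$ by (M) and (U). Now (8) forces $l\ge k$, and so $j\ge k$. ∎

## 6. The constants: proof of (d)

The boundary condition at the regular endpoint $b$ is $f(b)\in\mathbb C\beta$ for some nonzero $\beta\in\mathbb R^2$. Hence every singular Weyl function equals $-W(\Theta(z,b),\beta)/W(\Phi(z,b),\beta)$. It is meromorphic on $\mathbb C$, so $\operatorname{supp}\rho$ is discrete.

Formula (3), with arbitrary real $c_n$, is the case $P=P_k$ of (b). It remains to obtain (4), which we do by choosing the free masses

$$\rho_0(\{\lambda_n\})=\gamma_n^{-1}\prod_{n<j<k}(\lambda_n-\lambda_j)^{-2}.$$

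Define $m_k=M_0$ and

$$m_n=(z-\lambda_n)^2m_{n+1}+c_n(z-\lambda_n)\qquad(0\le n<k).$$

Then $m_0$ is the function $M$ in (3). The function $m_{n+1}$ has a simple pole at $\lambda_n$ with residue $-\gamma_n^{-1}$. Thus

$$m_n(\lambda_n)=0,\qquad m_n'(\lambda_n)=c_n-\gamma_n^{-1}. \tag{9}$$

The commuted solutions of [2] start from $\Phi_0=\Phi$ and from $\Theta_0=\Theta$, the solution belonging to $M$. Write $\theta_n=\Theta_n(\lambda_n,\cdot)$, and let $\tilde c_n$ denote the right side of (4). The recursive definition is

$$
\begin{gathered}
T_nu=u-\frac{W(\theta_n,u)}{z-\lambda_n}\cdot\frac{\theta_n}{\gamma_n^{-1}+\int_x^b|\theta_n|^2},\\
\Phi_{n+1}=(z-\lambda_n)T_n\Phi_n,\qquad
\Theta_{n+1}=\frac{T_n\Theta_n}{z-\lambda_n}+\tilde c_nT_n\Phi_n .
\end{gathered} \tag{10}
$$

We use nothing about these functions beyond (10). It shows that $\Phi_n$ and $\Theta_n$ are holomorphic off $\{\lambda_0,\dots,\lambda_{n-1}\}$, in particular at $\lambda_n$.

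Evaluate everything at $x=b$. We show by induction that

$$W(\Theta_n,\Phi_n)=1,\qquad\Psi_n:=\Theta_n+m_n\Phi_n\in\mathbb C\beta .$$

This holds for $n=0$. Suppose it holds for some $n<k$. By (9), $\theta_n=\Psi_n(\lambda_n)\in\mathbb C\beta$, so $W(\theta_n,\Psi_n(z))\equiv0$. Differentiating at $\lambda_n$ gives

$$W\big(\theta_n,\dot\Theta_n(\lambda_n)\big)+m_n'(\lambda_n)=0 .$$

By (9), this says $\tilde c_n=c_n$, which is (4).

The map $T_n$ is the identity plus a nilpotent map, so it preserves $W$. It also fixes $\beta$. Therefore $W(\Theta_{n+1},\Phi_{n+1})=1$, and the recursion for $m_n$ gives $\Psi_{n+1}=T_n\Psi_n/(z-\lambda_n)\in\mathbb C\beta$. This completes the induction and the proof of Theorem 1. ∎

## 7. Remark: Coulomb singularities

Replace $\kappa\sigma_1$ by any real symmetric matrix $S$ with $\det S=-a^2$, $a>0$. Then $JS$ has trace zero and eigenvalues $\pm a$. Let $\mathbf e$ be a real unit eigenvector for $a$.

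The substitution $u=x^av$ leads to the integral equation of Lemma 2 with $K(x,y)=-(x/y)^{JS-a}J$. This kernel is bounded by a constant $L$ for $y\le x$, so (5) holds with $L\omega$ in place of $\omega$. The form of the singular term is used nowhere else. Hence Theorem 1 holds with $a$ in place of $\kappa$, with $1/(10L)$ in place of $1/10$, and with constants depending on $S$.

In particular, after adding a Coulomb potential $Z/x$ with $|Z|<|\kappa|$, the index is $\lfloor\sqrt{\kappa^2-Z^2}+\frac12\rfloor$.
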